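\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand\norm[1]{\left\| #1 \right\|}

\begin{document}

\title{A short proof of the metric characterization of freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadilhac and Collins proved that $N\geq 2$ unitaries $u_1,\dots,u_N$ of a tracial von Neumann algebra are free Haar unitaries exactly when $\sum_i u_i\otimes (u_i^{\op})^*+u_i^*\otimes u_i^{\op}$ has norm $2\sqrt{2N-1}$. We give a short proof, in which the counting of words is replaced by the compression of one operator and the triangle inequality.
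\end{abstract}

\maketitle

\section{Introduction}

The operator algebraic form of the von Neumann--Day problem asks whether every non-amenable finite factor contains $L(\Fb_2)$. It calls for ways of recognizing free unitaries. In a group, a single norm is enough: by a theorem of Kesten \cite{Kes59}, $N\geq2$ elements $g_1,\dots,g_N$ are free exactly when $\sum_i \lambda(g_i)+\lambda(g_i)^*$ has norm $2\sqrt{2N-1}$, where $\lambda$ is the left regular representation. Cadilhac and Collins found the corresponding statement for a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$.

\begin{theorem}[\cite{CC22}]\label{main}
For $N\geq 2$ and $u_1,\dots,u_N\in\U(\M)$, the two conditions below are equivalent:
\begin{enumerate}
\item $u_1,\dots,u_N$ are free Haar unitaries with respect to $\tau$;
\item $\displaystyle \norm{\sum_{i=1}^N u_i\otimes (u_i^{\op})^*+u_i^*\otimes u_i^{\op}}_{\M\overline{\otimes}\M^{\op}}=2\sqrt{2N-1}$.
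\end{enumerate}
\end{theorem}

The purpose of this note is to give a short proof of this theorem, and hence of the following consequence, also drawn in \cite{CC22}.

\begin{cor}\label{cor}
There is a unital embedding of $L(\Fb_2)$ in $\M$ if and only if, for $N=2$, the norm in {\rm (2)} takes the value $2\sqrt3$ at some pair of unitaries of $\M$.
\end{cor}

Let us compare our argument with earlier ones. The proof in \cite{CC22}, which is the only previous one we know of, bounds from below the sum of a character over each sphere of $\Fb_N$. It multiplies conjugates of a word, permutes the products cyclically, conjugates again, controls the repetitions by a periodicity argument, and concludes with asymptotics for paths in a tree. Jeong and Youn \cite{JY26} recently proved an analogue for free unitary quantum groups. They also count words, using products of three conjugates, a periodicity estimate and Chebyshev polynomials. Kesten's theorem has been extended to invariant random subgroups by Ab\'ert, Glasner and Vir\'ag \cite{AGV14} and to uniformly recurrent subgroups by Fraczyk \cite{Fra18}, in both cases by counting closed walks.

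The proof below involves no enumeration of words or paths. From Kesten's work it takes only the value of the norm on a regular tree, which is already needed for $(1)\Rightarrow(2)$. It yields an explicit lower bound on the norm (Theorem \ref{main2}), and it extends to other groups (Remark \ref{rem:groups}).

Several ingredients are borrowed. The passage to a nonnegative character is that of \cite{CC22}, and the use of positivity of moments to compare norms appears in Pisier's paper \cite{Pis97}. The subspace to which we compress comes from Fell's absorption principle \cite[Theorem 2.5.5]{BO08}. Averaging over conjugates is Powers' idea \cite{Pow75}. Splitting off a piece of a convolution power is a classical way to prove Kesten's theorem on normal subgroups \cite{Kes59}. What we have not found in the literature is Proposition \ref{key}, which makes this last device available for characters.

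Section \ref{sec:approach} reduces Theorem \ref{main} to an inequality on $\Fb_N$. Proposition \ref{key} is proved in Section \ref{sec:bound}, and the inequality is deduced from it in Section \ref{sec:main}.

\section{A perturbative approach}\label{sec:approach}

\subsection{Notation and two standard facts}

Let $s_1,\dots,s_N$ be the generators of $\Fb_N$. We call the $2N$ elements $s_i^{\pm1}$ \emph{letters}, write $l(g)$ for the length of the reduced word of $g$, and put
$$a=\sum_{i=1}^N (s_i+s_i^{-1})\in\Cb[\Fb_N],\qquad \rho=2\sqrt{2N-1}.$$
For a discrete group $G$, let $\Pc(G)$ be the set of $b=\sum_g b_g\,g\in\Cb[G]$ such that $b_g=b_{g^{-1}}\geq0$ for all $g$. Functions and representations on $G$ are extended linearly to $\Cb[G]$, and $\tau_0$ is the canonical trace of $L(G)$.

If $\sigma$ is a faithful state on a von Neumann algebra and $X$ is self-adjoint, the spectral theorem gives
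\begin{equation}\label{moments}
\norm{X}=\lim_{n\to\infty}\sigma(X^{2n})^{1/2n}.
\end{equation}
If $g_1,\dots,g_m$ freely generate a subgroup of $G$, then \cite{Kes59}
\begin{equation}\label{tree}
\Big\|\sum_{j=1}^m\lambda(g_j+g_j^{-1})\Big\|=2\sqrt{2m-1},
\end{equation}
this being the adjacency operator of a disjoint union of $2m$-regular trees. Trees are bipartite, so its spectrum is symmetric. In particular, $\rho$ belongs to the spectrum of $\lambda(a)$.

\subsection{Reformulation of Theorem \ref{main}}

Let $\N$ be a von Neumann algebra with a faithful normal tracial state $\sigma$. The \emph{character} of a homomorphism $\pi\colon G\to\U(\N)$ is the function $\varphi=\sigma\circ\pi$. It is invariant under conjugation. We call it \emph{nonnegative} if $\varphi(g)\geq0$ for all $g\in G$, in which case $\varphi(g^{-1})=\varphi(g)$.

\begin{theorem}\label{main2}
Let $N\geq2$ and let $\pi\colon\Fb_N\to\U(\N)$ have nonnegative character $\varphi$. For $g\neq e$, $m\geq1$ and $k=l(g)+4m$,
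$$\norm{\pi(a)}^k\geq\rho^k+2m\,\varphi(g)-2\sqrt{2m-1}.$$
\end{theorem}

\begin{lemma}
Theorem \ref{main} follows from Theorem \ref{main2}.
\end{lemma}

\begin{proof}
Let $g\mapsto u_g$ be the homomorphism $\Fb_N\to\U(\M)$ sending $s_i$ to $u_i$. Take $\N=\M\overline{\otimes}\M^{\op}$, $\sigma=\tau\otimes\tau^{\op}$ and $\pi(g)=u_g\otimes(u_g^{\op})^*$. Then $\pi$ is a homomorphism with character $\varphi(g)=|\tau(u_g)|^2\geq0$. Condition (1) says that $\varphi(g)=0$ for all $g\neq e$, and condition (2) says that $\norm{\pi(a)}=\rho$.

If (1) holds, then $\pi(a)$ and $\lambda(a)$ have the same moments, so \eqref{moments} and \eqref{tree} give (2). If (1) fails, pick $g\neq e$ with $\varphi(g)>0$ and an integer $m\geq2/\varphi(g)^2$. Then $m\varphi(g)>\sqrt{2m-1}$, and Theorem \ref{main2} gives $\norm{\pi(a)}>\rho$.
\end{proof}

\subsection{Outline of the argument}

Let $c$ be the sum of $m$ free conjugates of $g$ and of their inverses. For a suitable $k$ we can write $a^k=b+c$ with $b\in\Pc(\Fb_N)$. We show that the norm of $\pi(b+c)$ is at least that of $\lambda(b+c)$ with $c$ replaced by the scalar $\varphi(c)$. Removing $c$ costs at most $2\sqrt{2m-1}$, whereas adding the scalar gains $2m\varphi(g)$.

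\section{Lower bound for nonnegative characters}\label{sec:bound}

\begin{prop}\label{key}
Let $G$ be a discrete group and let $\pi\colon G\to\U(\N)$ have nonnegative character $\varphi$. For all $b,c\in\Pc(G)$,
$$\norm{\pi(b+c)}\geq\norm{\lambda(b)+\varphi(c)1}.$$
\end{prop}

\begin{proof}
We compare both sides with the norm of the self-adjoint operator
$$T=\sum_{g}b_g\,\pi(g)\otimes\lambda(g)+\pi(c)\otimes1\ \in\ \N\overline{\otimes}L(G).$$

\emph{Step 1: moments.} List the terms of $b$ and then those of $c$, so that $b+c=\sum_i t_ig_i$ with $t_i\geq0$. Put $g_i'=g_i$ for the terms of $b$, and $g_i'=e$ for the terms of $c$. Then $T=\sum_i t_i\,\pi(g_i)\otimes\lambda(g_i')$, whence
$$(\sigma\otimes\tau_0)(T^{2n})=\sum_{i_1,\dots,i_{2n}}t_{i_1}\cdots t_{i_{2n}}\,\varphi(g_{i_1}\cdots g_{i_{2n}})\,\mathbf 1_{\{g'_{i_1}\cdots g'_{i_{2n}}=e\}}.$$
Since $\varphi$ is nonnegative, dropping the indicator can only increase the sum. Therefore
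$$(\sigma\otimes\tau_0)(T^{2n})\leq\varphi\big((b+c)^{2n}\big)\leq\norm{\pi(b+c)}^{2n}.$$
The state $\sigma\otimes\tau_0$ is faithful, so $\norm{T}\leq\norm{\pi(b+c)}$ by \eqref{moments}.

\emph{Step 2: compression.} Let $T$ act on $L^2(\N,\sigma)\otimes\ell^2(G)$. The vectors $\xi_x=\pi(x)\otimes\delta_x$, $x\in G$, are orthonormal, and $(\pi(g)\otimes\lambda(g))\xi_x=\xi_{gx}$. Since $\sigma$ is a trace,
$$\langle T\xi_x,\xi_y\rangle=b_{yx^{-1}}+\mathbf 1_{\{x=y\}}\,\sigma\big(\pi(x)^*\pi(c)\pi(x)\big)=b_{yx^{-1}}+\mathbf 1_{\{x=y\}}\,\varphi(c).$$
These are the matrix entries of $\lambda(b)+\varphi(c)1$ in the basis $(\delta_x)$. That operator is thus unitarily equivalent to a compression of $T$, and its norm is at most $\norm{T}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first produce the free conjugates. This is where $N\geq2$ is needed.

\begin{lemma}\label{conj}
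Let $N\geq2$, $g\in\Fb_N\setminus\{e\}$ and $m\geq1$. There are conjugates $g_1,\dots,g_m$ of $g$ which freely generate a subgroup, and each of which is a (not necessarily reduced) product of exactly $l(g)+4m$ letters.
\end{lemma}

\begin{proof}
Let $v$ be the cyclic reduction of $g$. It is conjugate to $g$, the integer $l(g)-l(v)$ is even and nonnegative, and $v$, $v^{-1}$ begin with different letters. Choose two further distinct letters $x,y$ and put $h=xy^{-1}$. The reduced words $v,v^{-1},h,h^{-1}$ begin with four different letters, so no letter cancels in a product of two of them unless they are mutually inverse. Hence $v$ and $h$ are free. So are the elements $g_j=h^jvh^{-j}$, $1\leq j\leq m$, because
$$g_{j_1}^{n_1}\cdots g_{j_r}^{n_r}=h^{j_1}v^{n_1}h^{j_2-j_1}v^{n_2}\cdots v^{n_r}h^{-j_r}\neq e$$
when consecutive indices differ and the exponents $n_i$ are nonzero. Finally, $g_j$ is a product of $l(v)+4j$ letters, and appending copies of $s_1s_1^{-1}$ brings this number to $l(g)+4m$.
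\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $g_1,\dots,g_m$ from Lemma \ref{conj} and put $c=\sum_{j=1}^m(g_j+g_j^{-1})$. Then $\varphi(c)=2m\varphi(g)$, and $\norm{\lambda(c)}=2\sqrt{2m-1}$ by \eqref{tree}. The $2m$ elements $g_j^{\pm1}$ are distinct and each has coefficient at least $1$ in $a^k$, so $b=a^k-c$ lies in $\Pc(\Fb_N)$. Proposition \ref{key} and the triangle inequality give
\begin{align*}
\norm{\pi(a)}^k=\norm{\pi(b+c)}
&\geq\norm{\lambda(a)^k-\lambda(c)+\varphi(c)1}\\
&\geq\norm{\lambda(a)^k+\varphi(c)1}-\norm{\lambda(c)}\\
&\geq\rho^k+2m\,\varphi(g)-2\sqrt{2m-1},
\end{align*}
the last line because $\rho$ is in the spectrum of $\lambda(a)$. This proves Theorem \ref{main2}, and with it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Two free Haar unitaries generate a copy of $L(\Fb_2)$. Conversely, $\tau$ restricts to the canonical trace on any unital copy of the factor $L(\Fb_2)$ in $\M$, so the two generators of that copy are free Haar unitaries. Now apply Theorem \ref{main} with $N=2$.
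\end{proof}

\begin{remark}\label{rem:groups}
Let $G$ be generated by a finite symmetric set $S$, let $a=\sum_{s\in S}s$, and let $\pi\colon G\to\U(\N)$ have nonnegative character $\varphi$. The same argument shows that \emph{if $\norm{\pi(a)}=\norm{\lambda(a)}$, then $\varphi$ vanishes outside the amenable radical of $G$}.

Indeed, $r=\norm{\lambda(a)}$ is in the spectrum of $\lambda(a)$, whose matrix is symmetric with nonnegative entries. Given $c\in\Pc(G)$, choose $k\geq1$ and $\varepsilon>0$ with $(e+a)^k-\varepsilon c\in\Pc(G)$. As above,
$$(1+r)^k\geq\norm{\pi\big((e+a)^k\big)}\geq(1+r)^k+\varepsilon\varphi(c)-\varepsilon\norm{\lambda(c)},$$
so $\varphi(c)\leq\norm{\lambda(c)}$. By a theorem of Haagerup \cite[Theorem 4.3]{Haa15}, if $g$ is outside the amenable radical, there are convex combinations $d$ of conjugates of $g$ with $\norm{\lambda(d)}$ arbitrarily small. Taking $c=d+d^*$ gives $\varphi(g)\leq\norm{\lambda(d)}$, and hence $\varphi(g)=0$.
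\end{remark}

\end{document}
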